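\documentclass[12pt,oneside]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\rb}{\overline\rho}
\newcommand{\Xb}{\overline X}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
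\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Xtri}{\mathcal X_{\mathrm{tri}}}

\title{Crystalline Points in Large Families of $p$-adic Galois Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\Qp$ be a finite extension of degree $d$. We study the crystalline points of an arbitrary family $G_K\to\GL_n(A)$ over a complete local domain $A$. Call the family large if its special fiber meets the reduced Emerton--Gee stack in codimension at least $dn(n+1)/2$. For $p\nmid 2n$ we prove that crystalline points are Zariski dense in every large family, provided that the residual representation is unobstructed, or that $p>n$ and $\mu_p\subset K$, or that the family is a complete intersection in the deformation space. The number $dn(n+1)/2$ cannot be lowered.
\end{abstract}

\maketitle
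\tableofcontents

\section{Introduction}

A statement about a $p$-adic family of Galois representations can often be checked at its crystalline points, once one knows that these are Zariski dense. This is how density enters the $p$-adic local Langlands correspondence for $\GL_2(\Qp)$ \cite{Col,Kis10}, and it motivates Iyengar's density theorem for the deformations of the trivial mod $p$ representation in dimension $n$ \cite{Iye}.

Density has been proved for two kinds of families: universal local deformation spaces, and global deformation spaces coming from automorphic forms. The first kind is treated using universality, and the second using automorphy. Neither method says anything about a general subvariety of a local deformation space, even a hypersurface.

In this paper we show that density follows from a single numerical condition on the special fiber of the family, whatever its origin. The smallest families satisfying the condition have relative dimension $[K:\Qp]\,n(n+1)/2$. This is the dimension that appears in the global density theorems, and we show that it is the exact threshold in the local problem.

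\subsection{Main Results}

Fix an integer $n\ge2$ and a finite extension $K/\Qp$ of degree $d$. Let $L/\Qp$ be a sufficiently large finite extension, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $k$. Let $\rb:G_K\to\GL_n(k)$ be continuous, let $R$ be its framed deformation ring, and let $\cX$ be the rigid generic fiber of $\Spf R$. Put
\[ b=d\,\frac{n(n+1)}2,\qquad r=n^2+d\,\frac{n(n-1)}2 . \]
Then $\cX$ has dimension $r+b$, and the crystalline locus of any fixed regular weight has dimension $r$ if it is nonempty. The special fibers of all these crystalline loci lie in one closed subset $\Xb\subset\Spec R/\varpi$ of dimension $r$, the pullback of the reduced Emerton--Gee stack \cite{EG}.

By a \emph{family} we mean a complete local Noetherian $\OO$-flat domain $A$ with residue field $k$, together with a lift $G_K\to\GL_n(A)$ of $\rb$. We write $\cZ_A$ for its rigid generic fiber, $\rho_z$ for the representation at a point $z$, and $\Xb_A\subset\Spec A/\varpi$ for the preimage of $\Xb$.

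\begin{definition}\label{large}
The family $A$ is \emph{large} if $\dim\Xb_A\le\dim A/\varpi-b$.
\end{definition}

Every irreducible component of $\Spec R$ is large. So is every irreducible hypersurface in such a component that contains no component of $\Xb$. One can continue to cut in this way down to relative dimension $b$. We propose the following.

\begin{conjecture}\label{conj}
If $A$ is large, then regular crystalline points are Zariski dense in $\cZ_A$.
\end{conjecture}

Our first main result is proved in Section \ref{theproof}.

\begin{theorem}\label{main}
Assume $p\nmid 2n$, and let $A$ be a large family. Suppose that one of the following holds.
\begin{enumerate}
\item $H^2(G_K,\ad^0\rb)=0$.
\item $d\ge n$, and each irreducible constituent $\sigma$ of $\rb\otimes\overline k$ has dimension prime to $p$ and satisfies $H^2(G_K,\ad^0\sigma)=0$.
\item $A$ is a quotient of $R$, and $\Spec A$ is a set-theoretic complete intersection in an irreducible component of $\Spec R$.
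\item Some $\rho_z$ is regular crystalline and potentially diagonalizable, and satisfies $\Hom_{G_K}(\rho_z,\rho_z(1))=0$.
\end{enumerate}
Then regular crystalline points are Zariski dense in $\cZ_A$. This remains true if we keep only the points $z$ at which $\cZ_A$ is smooth and the map
\[ T_z\cZ_A\longrightarrow H^1(G_K,\ad\rho_z)/H^1_f(G_K,\ad\rho_z) \]
is surjective.
\end{theorem}

\begin{corollary}
Assume $p>n$. Conjecture \ref{conj} holds for every $\rb$ if $\mu_p\subset K$, and it holds for the trivial $\rb$ over every $K$.
\end{corollary}

Indeed, if $\mu_p\subset K$ then $d\ge p-1\ge n$, and $H^2(G_K,\ad^0\sigma)$ is dual to $H^0(G_K,\ad^0\sigma)=0$, so (2) applies. If $\mu_p\not\subset K$, the trivial representation satisfies (1).

The bound $b$ is optimal: there are families of relative dimension $b-1$ that meet $\Xb$ only at the closed point and have no regular crystalline points at all (Proposition \ref{sharp}).

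The earlier results closest to ours are the following.
\begin{enumerate}
\item For the components of $\Spec R$ itself, density was proved in increasing generality by Colmez \cite{Col}, Kisin \cite{Kis10}, Chenevier \cite{Che13}, Nakamura \cite{Nak} and Iyengar \cite{Iye}. B\"ockle, Iyengar and Pa\v sk\=unas \cite{BIP1,BIP2} then proved it for all $p$ and $\rb$, and also with a fixed crystalline determinant. For $p\nmid2n$, density in $\cX$ is the case of codimension zero in Theorem \ref{main}(3).
\item For polarized global deformation rings there are theorems of Gouv\^ea--Mazur \cite{GM}, Chenevier \cite{Che11}, Allen \cite{All}, Hellmann--Margerin--Schraen \cite{HMS} and Hernandez--Schraen \cite{HS}. In general rank these rely on the vanishing of adjoint Selmer groups at automorphic points. That vanishing says that the family is transverse to the crystalline locus. In Theorem \ref{main}, transversality is part of the conclusion.
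\end{enumerate}

Our second main result is the density criterion behind Theorem \ref{main}. It is purely local and holds for all $p$ and $\rb$. Here $\Xtri$ is the trianguline variety, and generic crystalline representations are defined in Section \ref{review}.

\begin{theorem}[special case of Theorem \ref{criterion}]\label{second}
Let $\cZ$ be a reduced irreducible rigid space of dimension $b$ with a map to $\cX$. Suppose that $\cZ\times_\cX\Xtri$ has zero-dimensional fibers over the space of Hodge--Tate--Sen weights. If $\cZ$ has one generic crystalline point, then such points are Zariski dense in $\cZ$.
\end{theorem}

\subsection{Methods}

As in every infinite fern argument, we choose a crystalline point $z$ that is smooth on the closure of a set of crystalline points. We then bound the tangent space of that closure from below, using the trianguline families through $z$. For an arbitrary family there are two difficulties.

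First, the family may be tangent to the crystalline locus at $z$. Its trianguline subfamilies may then be singular or nonreduced, and one loses control of their tangent directions. Our main new idea is to use only the crystalline points of \emph{minimal intersection multiplicity}. From the local model of \cite{BHS3} we construct smooth germs that contain the crystalline locus and whose tangent spaces span that of $\cX$ (Proposition \ref{branches}). Along each germ the multiplicity can only drop. At a minimum it cannot drop, and this forces the reduced intersection of the family with the germ to be smooth, with the expected tangent space.

Second, a trianguline subfamily might have constant weights, and so contain no new crystalline points. We exclude this by specializing the patched module of \cite{CEG} along the family, a device also used in \cite{EP}. Largeness makes the resulting Banach representations admissible, and a finiteness theorem of Emerton applies.

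It remains to find a first crystalline point. When the components of $\Spec R$ are regular, this is an intersection argument like the one in \cite{All}. In case (2) they are usually singular. There we count dimensions on a space of Galois-stable flags, as in \cite[Section 3]{Iye}, but over the family itself.

\begin{remark}
$\mbox{}$
\begin{enumerate}
\item We do not prove Conjecture \ref{conj} in full. The patched module requires $p\nmid2n$. For $\rb$ outside cases (1) and (2), we can produce a first crystalline point only for complete intersections.
\item At the points we construct, the Banach representation of $\GL_n(K)$ given by the candidate correspondence of \cite{CEG} has nonzero locally algebraic vectors, for a suitable value of the patching variables (Lemma \ref{saturated}). So that correspondence is nonzero on a dense subset of every family in Theorem \ref{main}.
\end{enumerate}
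\end{remark}

\section{Galois Deformation Rings}

Let $\Sigma$ be the set of the $d$ embeddings $K\to L$. Let $\varpi_K$ be a uniformizer of $K$, let $q$ be the cardinality of the residue field of $K$, and normalize the valuation by $v(\varpi_K)=1$, so that $v(q)=d$. For $m\in\mathbf Z^\Sigma$ write $x^m$ for the algebraic character $\prod_\tau\tau^{m_\tau}$ of $K^\times$. The cyclotomic character has weight $+1$, and uniformizers correspond to geometric Frobenius elements. We enlarge $L$ when convenient. Tangent spaces and multiplicities at a point are computed after an extension of scalars that makes the point rational.

\subsection{Crystalline Components}

By \cite{BIP1}, $R$ is $\OO$-flat and equidimensional of dimension $1+r+b$. Its irreducible components $\Spec R^\chi$ are indexed by the characters $\chi$ of $\mu=\mu_{p^\infty}(K)$, where $\chi$ records the restriction of the determinant to $\mu$. Their generic fibers are disjoint, and their special fibers all have the same underlying set. If $p\nmid n$ and $H^2(G_K,\ad^0\rb)=0$, then $R$ is formally smooth over the deformation ring of $\det\rb$, so each $R^\chi$ is a power series ring over $\OO$. The space $\cX$ is smooth at every $\rho$ with $\Hom_{G_K}(\rho,\rho(1))=0$.

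A \emph{regular weight} is a tuple of integers $h=(h_{\tau,1}>\dots>h_{\tau,n})_{\tau\in\Sigma}$. Let $R^h$ be the reduced $\OO$-flat quotient of $R$ parametrizing crystalline lifts of weight $h$. If it is nonzero, it is equidimensional of dimension $1+r$ and has smooth generic fiber \cite[Theorem 3.3.8]{Kis08}. For $\rho$ crystalline of weight $h$, we write $\cC_\rho$ for the germ of this generic fiber at $\rho$.

\begin{lemma}\label{pd}
Assume $p\nmid n$. Given $\chi$ and an integer $N$, there are a regular weight $h$ with all $h_{\tau,i}>N$ and an irreducible component of $\Spec R^h$, contained in $\Spec R^\chi$, whose characteristic zero points are potentially diagonalizable.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.4.4]{EG}, $\rb$ has a potentially diagonalizable regular crystalline lift. All points on its component are potentially diagonalizable \cite[\S1.4]{BLGGT}. Twist this component by a residually trivial crystalline character whose restriction to $\OO_K^\times$ is $x^{(q-1)m}$. Any one embedding generates the character group of $\mu$, and $n(q-1)$ is prime to $p$. So we can reach any $\chi$, with all $m_\tau$ as large as we like.
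\end{proof}

\subsection{The Emerton--Gee Locus}

Let $\mathfrak X_n$ be the stack of \'etale $(\varphi,\Gamma)$-modules of rank $n$. Its reduced substack $\mathfrak X_{n,\mathrm{red}}$ is an algebraic stack of finite type over $k$ \cite{EG}. The pullback of $\mathfrak X_{n,\mathrm{red}}$ along the versal map $\Spf R\to\mathfrak X_n$ is defined by an ideal of $R$, and $\Xb$ is the zero set of this ideal.

Let $k'/k$ be finite. We call a representation over $k'[[t]]$ \emph{algebraic} if the associated map $\Spf k'[[t]]\to\mathfrak X_n$ factors through $\mathfrak X_{n,\mathrm{red}}$. For a lift of $\rb$, this means that $\Spec k'[[t]]$ maps into $\Xb$. The property is preserved by conjugation and by Tate twists.

\begin{lemma}\label{EGlocus}
The set $\Xb$ has dimension $r$ and contains $\Spec R^h/\varpi$ for every regular $h$. An extension of algebraic representations over $k'[[t]]$ is algebraic.
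\end{lemma}

\begin{proof}
The dimension is computed in \cite[\S6.3 and Theorem 6.5.1]{EG}. The map $\Spf R^h/\varpi\to\mathfrak X_n$ factors through the special fiber of a crystalline substack, which is an algebraic stack of finite type \cite[\S4.8]{EG}. So the ideal of $\Xb$ is nilpotent in $R^h/\varpi$.

After enlarging $k'$, two algebraic representations come from a $k'[[t]]$-point of an affine $k$-scheme $T$ of finite type carrying two \'etale $(\varphi,\Gamma)$-modules. By \cite[\S5.1]{EG}, their extensions are computed by a complex $C^0\to C^1\to C^2$ of vector bundles on $T$. This complex is compatible with base change, and it computes Galois cohomology at Artinian points. The scheme $T'$ of $1$-cocycles is of finite type and carries a tautological extension. Passing to the limit over the rings $k'[t]/t^j$, we see that every extension of the two representations comes from a $k'[[t]]$-point of $T'$. Such a point factors through $T'_{\mathrm{red}}$, which maps to the reduced stack.
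\end{proof}

We will use the following standard inequality several times.

\begin{lemma}\label{diagonal}
Let $\Lambda$ be $k$ or $\OO$, and let $S$ be a power series ring over $\Lambda$. Let $B_1,B_2$ be complete local Noetherian $S$-algebras with residue field $k$, flat over $\Lambda$. Then $\dim B_1\widehat\otimes_SB_2\ge\dim B_1+\dim B_2-\dim S$.
\end{lemma}

\begin{proof}
The ring $B_1\widehat\otimes_\Lambda B_2$ has dimension $\dim B_1+\dim B_2-\dim\Lambda$, and $B_1\widehat\otimes_SB_2$ is its quotient by $\dim S-\dim\Lambda$ elements.
\end{proof}

\section{Smooth Branches of the Infinite Fern}

In this section and the next, $p$ and $\rb$ are arbitrary.

\subsection{Review of the Trianguline Variety}\label{review}

Let $\mathcal T$ be the space of continuous characters of $K^\times$, and let $\Xtri\subset\cX\times\mathcal T^n$ be the trianguline variety of \cite{BHS1}. The weights of the $n$ characters define a map $\wt=(\wt_\tau)_\tau:\Xtri\to\mathbf A^{dn}$.

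We say that $\rho$ is \emph{generic crystalline} if it is crystalline of regular weight $h$, and the eigenvalues $\alpha_i$ of its linearized Frobenius satisfy $\alpha_i/\alpha_j\notin\{1,q\}$ for $i\ne j$. Then $\Hom_{G_K}(\rho,\rho(1))=0$, so $\cX$ is smooth at $\rho$. Each ordering $w$ of the eigenvalues defines a \emph{parameter}
\[ \delta_w=\bigl(x^{h_i}\,\mathrm{unr}(\alpha_{w(i)})\bigr)_{1\le i\le n}\in\mathcal T^n. \]

Let $\rho$ be a representation with integral Sen weights, or an Artinian deformation of one. Fontaine \cite{Fon} attaches to it filtered modules $D_\tau(\rho)=D_{\mathrm{pdR},\tau}(\rho)$, free of rank $n$, with nilpotent endomorphisms $\nu_\tau$ preserving the filtration. The representation is de Rham if and only if all $\nu_\tau$ vanish. If $\rho$ is generic crystalline, then $D_\tau(\rho)$ has a basis of Frobenius eigenvectors. An ordering $w$ gives an increasing flag $F_\tau$ on it, and the Hodge filtration gives a decreasing flag $H_\tau$.

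On a space $V$ of dimension $n$, we index such flags so that $\dim F_i=i=\operatorname{codim}H^i$. We call them \emph{opposite} if $V=F_i\oplus H^i$ for all $i$. The ordering $w$ is \emph{noncritical} if $F_\tau$ and $H_\tau$ are opposite for all $\tau$. Let
\[ S\subset\mathrm{Fl}\times\mathrm{Fl}\times\End(V) \]
be the reduced closure of the set of triples $(F,H,\nu)$ with $F,H$ opposite and $\nu$ preserving both. It has dimension $2\dim\mathrm{Fl}+n$, and its closed subscheme $\nu=0$ is $\mathrm{Fl}\times\mathrm{Fl}$.

\begin{theorem}\label{BHS}
$\mbox{}$
\begin{enumerate}
\item The space $\Xtri$ is equidimensional of dimension $r+dn$. If $(\rho,\delta)\in\Xtri$, then the weights of $\delta$ are the Sen weights of $\rho$. Moreover $D_{\mathrm{rig}}(\rho)$ has a triangulation whose $i$th character differs from $\delta_i$ by an algebraic character.
\item Let $\rho$ be generic crystalline. On a small affinoid neighborhood of $\rho$ in $\cC_\rho$, each ordering $w$ gives an analytic map $s_w:\rho'\mapsto(\rho',\delta_w(\rho'))$ to $\Xtri$. The points where $w$ is noncritical are Zariski dense in this neighborhood.
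\item Let $\xi=s_w(\rho)$. Then $\Xtri$ is normal at $\xi$, and $\widehat{\cX}_{\mathrm{tri},\xi}\to\widehat\cX_\rho$ is a closed immersion. Let $\widehat{\cX}^{\,\mathrm{fr}}_{\mathrm{tri},\xi}$ be the formally smooth cover of $\widehat{\cX}_{\mathrm{tri},\xi}$ obtained by adding bases of the $D_\tau$. There is a formally smooth map
\[ \widehat{\cX}^{\,\mathrm{fr}}_{\mathrm{tri},\xi}\longrightarrow\prod_{\tau\in\Sigma}\widehat S_{(F_\tau,H_\tau,0)} \]
whose $\End(V)$-components are the $\nu_\tau$.
\item If $w$ is noncritical for $\rho$, and $(\rho,\delta')\in\Xtri$ with $\delta'/\delta_w$ algebraic, then $\delta'=\delta_w$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Th\'eor\`eme 2.6 and Proposition 2.9]{BHS1} together with \cite[Theorem 6.3.13]{KPX}. Part (2) is in \cite[\S2.2]{BHS2}. Part (3) is the local model of \cite[\S3.7]{BHS3}, in particular Corollaries 3.7.8 and 3.7.10 there. Part (4) is a case of \cite[Theorem 4.2.3]{BHS3}.

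\subsection{Nearby Crystalline Points}

Given $h_\tau\in\mathbf Z^n$ and an integer $M>0$, call $k_\tau\in\mathbf Z^n$ \emph{deep} if $k_\tau\equiv h_\tau\bmod M$ and $k_{\tau,i}-k_{\tau,i+1}>M$ for all $i$. Deep tuples are Zariski dense in every polydisc around $h_\tau$.

\begin{lemma}\label{cris}
Let $(\rho,\delta)\in\Xtri$ with $\delta_i|_{\OO_K^\times}=x^{h_i}$ for all $i$. There are an affinoid neighborhood $U$ of this point and an integer $M$ with the following property. Let $J\subset\Sigma$ be nonempty, and let $(\rho',\delta')\in U$ have weights $k$. Suppose that
\begin{itemize}
\item for $\tau\in J$, the tuple $k_\tau$ is deep;
\item for $\tau\notin J$, the tuple $k_\tau$ equals $h_\tau$ and is strictly decreasing, and $\nu_\tau(\rho')=0$.
\end{itemize}
Then $\rho'$ is generic crystalline, and $\delta'$ is one of its parameters.
\end{lemma}

\begin{proof}
Choose $U$ so that the slopes $a_i=v(\delta'_i(\varpi_K))$ are constant on it. Shrink it so that $\delta_i'|_{\OO_K^\times}$ stays in a neighborhood of $x^{h_i}$ on which a character is determined by its weights. If $M$ is divisible enough then $x^{k_i}$ lies in that neighborhood, so $\delta'_i|_{\OO_K^\times}=x^{k_i}$. We also take $M>d+2\sum|a_i|$.

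Let $\delta''$ be the parameter of the triangulation in Theorem \ref{BHS}(1), and let $k''$ be its weights. Each $k''_\tau$ is a permutation of $k_\tau$. Since $D_{\mathrm{rig}}(\rho')$ is \'etale, for every $i$ we have
\[ 0\le\sum_{j\le i}v(\delta''_j(\varpi_K))=\sum_{j\le i}a_j-\sum_\tau\sum_{j\le i}(k_{\tau,j}-k''_{\tau,j}). \]
Each inner sum is nonnegative, and for $\tau\in J$ it is either zero or greater than $M$. Hence $k''_\tau=k_\tau$ for $\tau\in J$. So the $\tau$-weights decrease along the triangulation, which means that the flag it induces on $D_\tau(\rho')$ is opposite to the Hodge flag. The nilpotent operator $\nu_\tau$ preserves both flags, so it is zero.

Thus $\rho'$ is de Rham. The graded pieces of its triangulation are crystalline, so it is semistable. Its Frobenius eigenvalues are $\alpha_i=\delta'_i(\varpi_K)\prod_\tau\tau(\varpi_K)^{-k_{\tau,i}}$, and $v(\alpha_{i+1})-v(\alpha_i)>d=v(q)$. So the monodromy operator vanishes and $\rho'$ is generic crystalline.
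\end{proof}

\subsection{Linear Algebra}

Hellmann, Margerin and Schraen showed that a Borel subalgebra of $\mathfrak{gl}_n$ is spanned by its intersections with the Borel subalgebras containing a given Cartan subalgebra \cite{HMS}. We need a version that uses only smooth points of $S$. Call a pair $(F,H)$ \emph{mild} if $S$ is a vector subbundle of rank $n$ of $\End(V)$ over a neighborhood of $(F,H)$ in $\mathrm{Fl}\times\mathrm{Fl}$. In that case write $\mathfrak a(F,H)\subset\End(V)$ for its fiber.

\begin{lemma}\label{linear}
Let $H$ be a full flag in $V$, and let $e_1,\dots,e_n$ be a basis. Let $F$ run through the flags defined by reorderings of this basis for which $(F,H)$ is mild. Then the spaces $\mathfrak a(F,H)$ span the stabilizer $\mathfrak b$ of $H$ in $\End(V)$.
\end{lemma}

\begin{proof}
We first give a criterion for mildness. Trivialize the tautological bundles locally on $\mathrm{Fl}\times\mathrm{Fl}$. For $0\le l<n$ let $P_l$ be the composite $V\to V/F_l\to H^l\subset V$, where the middle map is the adjugate of $H^l\to V/F_l$. If $F_l\cap H^l=0$, then $P_l$ is a nonzero multiple of the projector onto $H^l$ along $F_l$. If $F_l\cap H^l$ is a line, then $P_l$ has this line as its image and $F_l+H^l$ as its kernel. Suppose that $P_0,\dots,P_{n-1}$ are linearly independent at a pair. Near that pair they span a subbundle, which agrees with $S$ over the dense set of opposite pairs and therefore equals $S$. So the pair is mild, and the $P_l$ span its fiber.

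Order the basis so that its flag $F$ is opposite to $H$, by choosing each $e_i$ outside the hyperplane $F_{i-1}+H^i$. Let $\phi_i$ be a linear form with this hyperplane as its kernel. For $j\ge i$ let $v_{ij}\in H^{i-1}$ be the projection of $e_j$ along $F_{i-1}$. For fixed $i$ the $v_{ij}$ form a basis of $H^{i-1}$, so the $v_{ij}\otimes\phi_i$ form a basis of $\mathfrak b$.

Fix $i\le j$, and let $a\ge i$ be the index with $v_{ij}\in H^{a-1}\setminus H^a$. Let $F'$ be the flag of an ordering that begins with $e_1,\dots,e_{i-1},e_j$, and continues so that $F'$ and $H$ induce opposite flags on $V/F'_i$. Then there is a basis $u_1,\dots,u_n$ with $H^l=\langle u_{l+1},\dots,u_n\rangle$ and $u_a=v_{ij}$, such that $F'$ is the flag of the ordering
\[ u_1,\dots,u_{i-1},\ u_a,\ u_i,\dots,u_{a-1},\ u_{a+1},\dots,u_n. \]
At $(F',H)$ we have, up to nonzero scalars,
\[ P_l=\sum_{m>l}u_m\otimes u_m^*\quad(l<i\text{ or }l\ge a),\qquad P_l=u_a\otimes u_l^*\quad(i\le l<a). \]
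These are linearly independent, so $(F',H)$ is mild. Finally, $u_i^*$ is proportional to $\phi_i$. So $v_{ij}\otimes\phi_i$ is proportional to $P_i$ if $a>i$, and to $P_{i-1}-P_i$ if $a=i$, where $P_n=0$.
\end{proof}

\subsection{Constructing the Branches}

An ordering that is mild at one embedding need not be mild at the others. We therefore let the weights move at one embedding at a time.

\begin{proposition}\label{branches}
Let $\rho$ be generic crystalline. There are finitely many smooth locally closed subspaces $\cY\subset\cX$ of dimension $r+n$, each containing the germ $\cC_\rho$, with the following properties.
\begin{enumerate}
\item The tangent spaces $T_\rho\cY$ span $T_\rho\cX$.
\item Each $\cY$ lifts to a subspace of $\Xtri$ through one of the points $s_w(\rho)$. There is an embedding $\tau$, depending on $\cY$, such that $\wt_{\tau'}$ is constant on $\cY$ for $\tau'\ne\tau$.
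\item For a suitable $M$, if $(\rho',\delta')\in\cY$ has deep $\tau$-weights, then $\rho'$ is generic crystalline and $\delta'$ is one of its parameters.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be the weight of $\rho$. We construct one $\cY$ for each $\tau$ and each $w$ such that $(F_\tau,H_\tau)$ is mild. Let $U$ be a small affinoid neighborhood of $\xi=s_w(\rho)$ in $\Xtri$.

We first express the conditions $\nu_{\tau'}=0$ by analytic equations on $U$. Fix $N>\max|h_{\tau',i}|$. By \cite[\S4]{BC}, the representation over $U$ has a module $D^+_{\mathrm{dif}}$ with a connection $\nabla$, compatible with base change. It is finite projective over $(K(\mu_{p^m})\otimes_{\Qp}\OO(U))[[t]]$ for some $m$. Let $P_{\tau'}$ be the $\tau'$-part of $t^{-N}D^+_{\mathrm{dif}}/t^ND^+_{\mathrm{dif}}$. This is a finite projective $\OO(U)$-module on which $\nabla$ acts linearly. Define $\cY\subset U$ by the equations
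\[ \prod_{|j|\le2N}(\nabla-j)=0\quad\text{on }P_{\tau'},\qquad\tau'\neq\tau. \]
At a point of $\cY$ the $\tau'$-weights lie in a finite set, so after shrinking $U$ they equal $h_{\tau'}$.

Consider an Artinian point of $U$ whose underlying closed point has integral weights, with $\tau'$-weights $h_{\tau'}$. By Fontaine's classification \cite{Fon}, the $\tau'$-part of $D^+_{\mathrm{dif}}[1/t]$ is obtained from $D_{\tau'}$ by extension of scalars, with $\nabla=t\frac d{dt}\pm\nu_{\tau'}$. So $P_{\tau'}$ is the sum of its generalized $j$-eigenspaces for $|j|\le2N$. Up to extension of scalars, each of these is a subquotient of $D_{\tau'}$ on which $\nabla-j$ acts as $\pm\nu_{\tau'}$. For $j=0$ it is all of $D_{\tau'}$. Hence the equation at $\tau'$ holds if and only if $\nu_{\tau'}=0$. Lemma \ref{cris}, with $J=\{\tau\}$, now gives (3).

By Theorem \ref{BHS}(3), the framed completion of $\cY$ at $\xi$ is formally smooth over a completion of $S\times(\mathrm{Fl}\times\mathrm{Fl})^{d-1}$. By mildness, $\cY$ is therefore smooth at $\xi$, of dimension $(r+dn)-(d-1)n=r+n$. After shrinking, it is smooth and embeds in $\cX$. This gives (2).

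In the same way, the locus $\nu_\tau=0$ in $\widehat\cY_\xi$ is smooth of dimension $r$. It consists of de Rham deformations of $\rho$, and these are crystalline because $\rho$ is generic. So this locus is the completion of $\cC_\rho$, and $\cC_\rho\subset\cY$.

On a first order deformation of $\rho$, each $\nu_\tau$ is $\varepsilon$ times an endomorphism of $D_\tau(\rho)$. This defines a linear map $T_\rho\cX\to\bigoplus_\tau\End D_\tau(\rho)$ that kills $T_\rho\cC_\rho$. By formal smoothness it maps $T_\rho\cY$ onto $\mathfrak a(F_\tau,H_\tau)$, placed in the $\tau$th summand. By Lemma \ref{linear}, the image of $\sum_\cY T_\rho\cY$ has dimension $b$. So this sum has dimension at least $r+b$, which proves (1).
\end{proof}

\section{Points of Minimal Multiplicity}

\begin{lemma}\label{accumulate}
Let $\cB$ be a reduced irreducible affinoid of dimension $N$, and let $\phi:\cB\to\mathbf A^N$ have zero-dimensional fibers. Then $\phi$ is \'etale on a dense Zariski open subset. If $z\in\cB$, and $\Lambda\subset\mathbf A^N$ is Zariski dense in every polydisc around $\phi(z)$, then $\phi^{-1}(\Lambda)$ is Zariski dense in $\cB$.
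\end{lemma}

\begin{proof}
By Weierstrass preparation, $\phi$ restricts to a finite map from a neighborhood of $z$ to a polydisc around $\phi(z)$. This map is surjective for dimension reasons, and generically \'etale because we are in characteristic zero. A proper closed subset of $\cB$ has dimension less than $N$, so its image in the polydisc is a proper closed subset. That image misses a point of $\Lambda$.
\end{proof}

\begin{definition}
A union $\cE$ of irreducible components of $\Xtri$ is \emph{saturated} if, for every generic crystalline $\rho$, it contains either all or none of the points $s_w(\rho)$. In the first case we say that $\rho$ \emph{belongs to} $\cE$.
\end{definition}

Taking $\cE=\Xtri$ and $e=0$ in the next theorem gives Theorem \ref{second}.

\begin{theorem}\label{criterion}
Let $\cE$ be saturated. Let $\cZ$ be a reduced rigid space, equidimensional of dimension $b+e$, with maps $f:\cZ\to\cX$ and $y:\cZ\to\mathbf A^e$. Suppose that
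\[ (\wt,y):\cZ\times_\cX\cE\longrightarrow\mathbf A^{dn+e} \]
has zero-dimensional fibers. Let $\cS$ be the set of $z\in\cZ$ such that $\rho_z$ is generic crystalline and belongs to $\cE$. If $\cS$ is nonempty, then it is Zariski dense in some irreducible component of $\cZ$. The same holds for the set of $z\in\cS$ at which $\cZ$ is smooth and $T_z\cZ\to T_{\rho_z}\cX/T_{\rho_z}\cC_{\rho_z}$ is surjective.
\end{theorem}

\begin{proof}
Write $\mathrm e(I;B)$ for the Hilbert--Samuel multiplicity of an ideal $I$ in a local ring $B$. We use two facts. First, if $(g,c)$ is a system of parameters of an equidimensional excellent local ring $B$, divided into two groups, then
\begin{equation}\label{assoc}
\mathrm e(g,c;B)=\sum_{\mathfrak p}\mathrm e(g;B_\mathfrak p)\,\mathrm e(c;B/\mathfrak p),
\end{equation}
where $\mathfrak p$ runs through the minimal primes of $(g)$ \cite[(24.7)]{Nag}. Second, a parameter ideal of multiplicity one in an excellent local domain is the maximal ideal. Indeed, the ring is regular by \cite[(40.6)]{Nag}, and then the multiplicity equals the colength.

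\emph{Step 1: the choice of a point.} For $z\in\cS$, let $\mathfrak q_z\subset\OO_{\cZ,z}$ be generated by $y-y(z)$ and the $b$ equations of $\cC_{\rho_z}$ in $\cX$. Since $\Xtri$ is normal at $s_w(\rho_z)$, a neighborhood of this point lies in $\cE$. So $s_w$ maps $\cC_{\rho_z}$ into a fiber of $\wt$ on $\cE$, and the hypothesis shows that $\mathfrak q_z$ is a parameter ideal. Put
\[ m(z)=\mathrm e(\mathfrak q_z;\OO_{\cZ,z}),\qquad m=\min_{z\in\cS}m(z). \]
Let $\cW$ be the reduced Zariski closure of $\{z\in\cS:m(z)=m\}$. Choose $z$ in this set and in the smooth locus of $\cW$, and write $\rho=\rho_z$.

\emph{Step 2: the multiplicity along a branch.} Let $\cY$ be one of the spaces of Proposition \ref{branches}, shrunk so that it lies in $\cE$. Let $\kappa=\wt_\tau:\cY\to\mathbf A^n$ be its varying weights. Near $\rho$, choose $b-n$ equations $g$ for $\cY$ in $\cX$, and $n$ further functions $c$ such that $(g,c)$ defines $\cC_\rho$.

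In a small affinoid neighborhood of $z$, let $\cB$ be a reduced irreducible component of $f^{-1}(\cY)$ through $z$, with prime ideal $\mathfrak p$. It has dimension at least $n+e$. The map $(\kappa,y):\cB\to\mathbf A^{n+e}$ has zero-dimensional fibers, because the other weights are constant on $\cY$. So $\dim\cB=n+e$. Let $m_\cB$ be the multiplicity of $(g)$ in the localization at $\mathfrak p$. By \eqref{assoc},
\begin{equation}\label{ineq}
m\ \ge\ m_\cB\cdot\mathrm e\bigl(c,\,y-y(z);\OO_{\cB,z}\bigr).
\end{equation}

Consider the points $z'\in\cB$ such that $\kappa(z')$ is deep, $(\kappa,y)$ is \'etale on $\cB$ at $z'$, and $z'$ lies on no other component of $f^{-1}(\cY)$. By Lemma \ref{accumulate} they are Zariski dense in $\cB$. They lie in $\cS$, by Proposition \ref{branches}(3) and saturation.

At such a point the differential of $\kappa$ on $\cY$ is surjective. So the fiber of $\kappa$ through $\rho_{z'}$ is smooth of dimension $r$ there. All its points are crystalline of the same weight, so its germ is $\cC_{\rho_{z'}}$. Hence $\mathfrak q_{z'}=(g,\ \kappa-\kappa(z'),\ y-y(z'))$, and \eqref{assoc} gives $m(z')=m_\cB$.

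\emph{Step 3: minimality.} By the definition of $m$ we get $m_\cB\ge m$. Comparing with \eqref{ineq}, we find
\[ m_\cB=m,\qquad\mathrm e\bigl(c,\,y-y(z);\OO_{\cB,z}\bigr)=1. \]
The first equality shows that the points $z'$ lie in $\cW$, so $\cB\subset\cW$. The second shows that $(c,y-y(z))$ is a regular system of parameters of $\cB$ at $z$. In other words,
\[ (df,dy):T_z\cB\xrightarrow{\ \sim\ }(T_\rho\cY/T_\rho\cC_\rho)\oplus L^e. \]
Now let $\cY$ vary. By Proposition \ref{branches}(1), the map
\[ (df,dy):T_z\cW\longrightarrow(T_\rho\cX/T_\rho\cC_\rho)\oplus L^e \]
is surjective. Its target has dimension $b+e$, and $\cW$ is smooth at $z$. So $\cW$ contains an irreducible component of $\cZ$.

Any point of multiplicity $m$ on this component that is smooth on $\cZ$ could have been chosen in Step 1. These points are dense in the component, which proves the last assertion.
\end{proof}

\section{Finiteness over the Weights}

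From now on $p\nmid2n$. Let $G=\GL_n(K)$ and $G_0=\GL_n(\OO_K)$, and let $G_1\subset G_0$ be the first congruence subgroup. Let $J_B$ be Emerton's Jacquet functor \cite{Eme} for the upper triangular Borel subgroup.

\subsection{Review of the Patched Module}

Since $\rb$ has a potentially diagonalizable lift of regular weight, the construction of \cite{CEG} applies. It gives a complete local Noetherian $\OO$-flat algebra $R'$, and a module $M_\infty$ over $R_\infty=R\widehat\otimes_\OO R'$ with a commuting action of $G$. Let $\Pi_\infty=\Hom_\OO^{\mathrm{cts}}(M_\infty,L)$. For a regular weight $h$, let $\sigma(h)$ be the corresponding algebraic representation of $G$, and let $\sigma(h)^\circ$ be a $G_0$-stable lattice in it. We use the following properties.

\begin{enumerate}
\item[(P1)] The module $M_\infty$ is finitely generated over $R_\infty[[G_0]]$, and the functor $M_\infty(-)=M_\infty\otimes_{\OO[[G_0]]}-$ is exact. The eigenspace of $\Pi_\infty$ at a closed point of $\Spec R_\infty[1/p]$ is an admissible Banach representation \cite[\S2]{CEG}.
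\item[(P2)] The ring $R$ acts on $M_\infty(\sigma(h)^\circ)$ through $R^h$ \cite[Lemma 4.17]{CEG}.
\item[(P3)] If $\rho$ is crystalline of weight $h$ and potentially diagonalizable, then $(\rho,x')$ lies in the support of $M_\infty(\sigma(h)^\circ)$ for some closed point $x'$ of $\Spec R'[1/p]$. That is, $\rho$ lies on an automorphic component \cite[\S5, proof of Corollary 5.4]{CEG}.
\item[(P4)] After twisting by a fixed character $\iota$ of the diagonal torus, the patched eigenvariety of $\Pi_\infty$ is a union of irreducible components of $\Xtri\times(\Spf R')^{\mathrm{rig}}$. This is \cite[Th\'eor\`eme 3.21]{BHS1}, in the form given in \cite[Theorem 4.1]{Din}.
\end{enumerate}

Fix an $L$-point $x'$ of $R'$, and let $\Pi(\rho)$ be the eigenspace of $\Pi_\infty$ at $(\rho,x')$. By (P4), the set
\[ \cE_{x'}=\{(\rho,\delta):\ \iota\delta\text{ is an eigencharacter of }J_B(\Pi(\rho)^{\mathrm{an}})\} \]
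is a union of irreducible components of $\Xtri$. The character $\iota$ is normalized as follows. If $\delta_w$ is a parameter of weight $h$, then $\iota\delta_w$ is the highest weight of $\sigma(h)$ times $\delta_B^{1/2}\bigotimes_i\mathrm{unr}(\gamma\alpha_{w(i)})$. Here $\delta_B$ is the modulus character and $\gamma$ is a fixed power of $q^{1/2}$.

We also recall that $J_B$ is left exact. If $\pi$ is an admissible smooth representation, then $J_B(\sigma(h)\otimes\pi)$ is the highest weight line of $\sigma(h)$ tensored with the usual Jacquet module of $\pi$ \cite[Proposition 4.3.6]{Eme}.

The next lemma is the classicality argument of \cite[Proposition 4.2]{Che11} and \cite[Theorem 3.9]{BHS2}.

\begin{lemma}\label{saturated}
The set $\cE_{x'}$ is saturated. If $\rho$ belongs to it and has weight $h$, then $\Hom_{G_0}(\sigma(h),\Pi(\rho))\ne0$.
\end{lemma}

\begin{proof}
Suppose that $s_w(\rho)\in\cE_{x'}$. By normality, $s_w$ maps a neighborhood of $\rho$ in $\cC_\rho$ into $\cE_{x'}$. Both conclusions are closed conditions on this neighborhood, since the second says that $(\rho,x')$ is in the support of $M_\infty(\sigma(h)^\circ)$. By Theorem \ref{BHS}(2), we may therefore assume that $w$ is noncritical.

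Let $u\in\Pi(\rho)^{\mathrm{an}}$ be the canonical lift of an $\iota\delta_w$-eigenvector. It is a highest weight vector for the Lie algebra, and its weight $\lambda$ is dominant. Let $\beta$ be a simple root at some embedding, and let $Y_\beta$ be a root vector for $-\beta$. If $Y_\beta^{\langle\lambda,\beta^\vee\rangle+1}u$ were nonzero, it would give an eigencharacter of $J_B(\Pi(\rho)^{\mathrm{an}})$ that differs from $\iota\delta_w$ by a nontrivial algebraic character \cite[\S4.4]{Eme}. This contradicts Theorem \ref{BHS}(4). So all these vectors vanish, and $u$ is locally algebraic.

Write the locally $\sigma(h)$-algebraic vectors of $\Pi(\rho)$ as $\sigma(h)\otimes\pi$. The Jacquet module of $\pi$ contains the smooth part of $\iota\delta_w$. By second adjointness, $\pi$ receives a nonzero map from the corresponding unramified principal series. That principal series is irreducible because $\rho$ is generic, so it embeds in $\pi$. It has a $G_0$-fixed vector, and its Jacquet module contains the smooth part of $\iota\delta_{w'}$ for every $w'$.
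\end{proof}

\subsection{Admissibility}

Let $A$ be a large family, and write $\dim A=1+b+e$. Since $\dim\Xb_A\le e$, we can choose $y_1,\dots,y_e$ in the maximal ideal of $A$ whose only common zero on $\Xb_A$ is the closed point.

\begin{proposition}\label{finite}
For every $x'$, the map $(\wt,y):\cZ_A\times_\cX\cE_{x'}\to\mathbf A^{dn+e}$ has zero-dimensional fibers.
\end{proposition}

\begin{proof}
Fix a value $a$ of $y$. After extending scalars, its coordinates lie in $\varpi\OO$. Put $A_a=A/(y-a)$. Only the closed point of $\Spec A_a$ lies over $\Xb$. In particular $A_a/\mathfrak m_RA_a$ is Artinian, so $A_a$ is finite over $R$. Let $I$ be the kernel of $R\to A_a$. Then $V(I)$ meets $\Xb$ only at the closed point.

Let $M$ be the quotient of $M_\infty$ by $I$ and by the kernel of $x':R'\to\OO$. Every irreducible smooth $k$-representation of $G_0$ is a constituent of some $\sigma(h)^\circ/\varpi$. So by (P1), (P2) and Lemma \ref{EGlocus}, the support of $M_\infty(k[G_0/G_1])$ lies over $\Xb$. Hence $(M/\varpi)_{G_1}$ is a finitely generated $R$-module supported at the closed point, and so it is finite. By Nakayama's lemma, $M$ is finitely generated over $\OO[[G_1]]$.

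The dual $\Pi$ of $M$ is therefore an admissible Banach representation of $G$. It contains $\Pi(\rho_z)$ whenever $y(z)=a$. By \cite[Theorem 0.5 and Proposition 4.2.23]{Eme}, the eigenspaces of the torus in $J_B(\Pi^{\mathrm{an}})$ are finite dimensional, and the eigencharacters of any given weight form a discrete set. Each eigenspace carries finitely many systems of eigenvalues for $R$, and each system comes from finitely many points of $A_a$. So a fiber of $(\wt,y)$ has only countably many points, and it is zero-dimensional.
\end{proof}

\section{Crystalline Density}

We keep the large family $A$ of dimension $1+b+e$.

\subsection{A First Crystalline Point}

\begin{proposition}\label{first}
In cases (1), (2) and (3) of Theorem \ref{main}, some $\rho_z$ is regular crystalline and potentially diagonalizable. In cases (1) and (2) we may also arrange that $\Hom_{G_K}(\rho_z,\rho_z(1))=0$.
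\end{proposition}

\begin{proof}[Proof in cases (1) and (3)]
The map $R\to A$ factors through some $R^\chi$. Let $\Spec B\subset\Spec R^\chi$ be a component given by Lemma \ref{pd}, so that $\dim B=1+r$. We claim that $\dim A\otimes_RB\ge1+e$. In case (1) this is Lemma \ref{diagonal}. In case (3) it holds because $\Spec A$ is cut out of $\Spec R^\chi$ by $r-e$ equations.

The special fiber of $A\otimes_RB$ lies in $\Xb_A$, so it has dimension at most $e$. Hence $A\otimes_RB$ has a point $z$ over a finite extension of $L$. In case (1), $H^2(G_K,\ad\rho_z)=0$ for every $z$, which gives the last assertion by duality.
\end{proof}

\subsection{Dimension Counting}

We now treat case (2). Enlarge $L$ so that the constituents of $\rb$ are absolutely irreducible, and replace $A$ by a component of its base change, which is again large. Let $n_1,\dots,n_s$ be the dimensions of the graded pieces of a composition series of $\rb$. Put
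\[ b_i=d\,\frac{n_i(n_i+1)}2,\qquad u=\sum_{i<j}n_in_j,\qquad\text{so that}\quad b=du+\sum_ib_i. \]
Let $\mathcal F$ be the variety of flags of type $(n_1,\dots,n_s)$ over $A$. It has relative dimension $u$. The $G_K$-stable flags form a nonempty closed subscheme of $\mathcal F$. Let $Y$ be one of its irreducible components, with the reduced structure.

The ring $A'=\Gamma(Y,\OO_Y)$ is a complete local domain, finite over $A$. We regard it as an algebra over the unramified extension of $\OO$ with the same residue field, which we again call $\OO$. At a closed point of $Y$ the flag is a composition series of $\rb$. So the characteristic polynomials on the $i$th graded piece define a continuous determinant over $A'$ that is residually absolutely irreducible. By \cite[Theorem 2.22]{Che14}, it comes from a representation $\rho_i:G_K\to\GL_{n_i}(A')$. At each point of $Y$, $\rho_i$ is isomorphic to the $i$th graded piece.

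Let $R_i\to A'$ classify $\rho_i$, where $R_i$ is an irreducible component of the framed deformation ring of $\rb_i$. By hypothesis (2), $R_i$ is a power series ring over $\OO$. Its Emerton--Gee locus $\Xb_i$ has codimension $b_i$ in $\Spec R_i/\varpi$.

Let $T\subset\Spec A'/\varpi$ be the intersection of the preimages of the $\Xb_i$. Then
\begin{equation}\label{T}
\dim T\le e.
\end{equation}
Indeed, a prime of $T$ of dimension one lifts to a $k'[[t]]$-point of $Y$ at which all graded pieces are algebraic. By Lemma \ref{EGlocus} it maps to $\Xb_A$. These primes are dense in the complement of the closed point of $T$. So $T$ maps to $\Xb_A$, and this map is finite.

Call $i$ and $j$ equivalent if $\rho_j$ is isomorphic to a Tate twist of $\rho_i$. This can be tested over the fraction field of $A'$, because the $\rho_i$ are determined by their characteristic polynomials. For an equivalence class $\gamma$, let $a_\gamma$ be its size, and let $b_\gamma$ be the common value of $b_i$ on it. Finally put
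\[ h^0=\#\{i<j:\rho_j\cong\rho_i\},\qquad h^2=\#\{i<j:\rho_j\cong\rho_i(1)\}. \]

\begin{lemma}\label{lower}
$\dim Y\ge1+e+\sum_ib_i-h^2$.
\end{lemma}

\begin{proof}
Let $Q$ be the completed local ring of $\mathcal F$ at a closed point of $Y$, and let $J\subset Q$ be the ideal of the stable flags. Let $\mathfrak P$ be a minimal prime of $J$ over the generic point of $Y$, and put $B=Q/\mathfrak P$. The relative tangent bundle of $\mathcal F$ gives a $G_K$-representation $W$, free of rank $u$ over $B$. Over the fraction field of $B$, it has a filtration with graded pieces $\Hom(\rho_i,\rho_j)$ for $i<j$.

The translate of the universal flag by $g\in G_K$ agrees with that flag modulo $J$. So it defines an element of $W\otimes_BJ/\mathfrak PJ$. As $g$ varies we obtain a continuous cocycle, whose coordinates generate $J/\mathfrak PJ$. Hence $\Hom_B(J/\mathfrak PJ,B)$ injects into $Z^1(G_K,W)$. By the Euler characteristic formula and duality over $B$ \cite[Chapters 4 and 5]{Nek},
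\[ \operatorname{rank}Z^1(G_K,W)=(d+1)u+\operatorname{rank}H^2(G_K,W)\le(d+1)u+h^2. \]
So $J_\mathfrak P$ is generated by at most $(d+1)u+h^2$ elements, and this bounds the codimension of $Y$ in $\mathcal F$. The scheme $\mathcal F$ is irreducible and catenary, and has dimension $1+b+e+u$ at every closed point. The lemma follows.
\end{proof}

\begin{lemma}\label{upper}
We have $\dim Y\le\dim A'+h^0$ and $\dim A'/\varpi\le e+\sum_\gamma b_\gamma$.
\end{lemma}

\begin{proof}
The difference $\dim Y-\dim A'$ is the dimension of the generic fiber of $Y\to\Spec A'$. The tangent space to the scheme of flags stable under a fixed representation is $H^0(G_K,W)$. At the generic point of $Y$ this has dimension at most $h^0$, which gives the first inequality.

Algebraicity is preserved by Tate twists, so $T$ is already defined by one index $i$ from each class. Lemma \ref{diagonal} over $k$ gives $\dim T\ge\dim A'/\varpi-\sum_\gamma b_\gamma$. Now apply \eqref{T}.
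\end{proof}

\begin{proof}[Proof of Proposition \ref{first} in case (2)]
Let $\epsilon=1$ if $A'$ has characteristic $p$, and $\epsilon=0$ otherwise. Then $\dim A'=\dim A'/\varpi+1-\epsilon$, and Lemmas \ref{lower} and \ref{upper} give
\begin{equation}\label{count}
\epsilon+\sum_\gamma(a_\gamma-1)b_\gamma\le h^0+h^2.
\end{equation}
Note that $b_\gamma\ge d\ge n\ge a_\gamma$. Each of $h^0$ and $h^2$ is at most $\sum_\gamma a_\gamma(a_\gamma-1)/2$. So \eqref{count} forces $\epsilon=0$.

In characteristic zero no pair is counted by both $h^0$ and $h^2$, as one sees from determinants. So $h^0+h^2\le\sum_\gamma a_\gamma(a_\gamma-1)/2$, and \eqref{count} forces every $a_\gamma$ to be $1$. Thus $h^0=h^2=0$, and $A'$ is $\OO$-flat of dimension at least $1+e+\sum_ib_i$.

For $i=s,s-1,\dots,1$ in turn, use Lemma \ref{pd} to choose a potentially diagonalizable component $\Spec B_i\subset\Spec R_i$. We require that all its weights exceed all those of $B_{i+1}$ by at least $2$. By Lemma \ref{diagonal}, the locus in $\Spec A'$ where every $\rho_i$ lies on $\Spec B_i$ has dimension at least $1+e$. Its special fiber lies in $T$. By \eqref{T}, it has a point over a finite extension of $L$.

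At this point, $\rho_z$ is a successive extension of the irreducible crystalline representations $\rho_{i,z}$, in order of decreasing weights. A crystalline representation with all weights at least $2$ has $H^1_f=H^1$. So $\rho_z$ is crystalline, and its weights are regular. It is potentially diagonalizable because its graded pieces are \cite[\S1.4]{BLGGT}. No constituent of $\rho_z$ is a constituent of $\rho_z(1)$, so $\Hom_{G_K}(\rho_z,\rho_z(1))=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{theproof}

\begin{proof}
The space $\cZ_A$ is reduced and irreducible of dimension $b+e$ \cite[Theorem 2.3.1]{Con}. After a finite extension of scalars it remains reduced and equidimensional, and each component surjects onto the original space. So it suffices to prove density in one component after such an extension.

By Proposition \ref{first} or by hypothesis (4), there is a point $z$ such that $\rho_z$ is potentially diagonalizable and crystalline of some regular weight $h$. Choose $x'$ as in (P3), and put $\cE=\cE_{x'}$. Then $\Pi(\rho_z)$ contains $\sigma(h)\otimes\pi$, where $\pi$ is admissible and smooth with a nonzero $G_0$-fixed vector. The Jacquet module of $\pi$ contains an unramified character. So there is a point $(z,\delta)\in\cZ_A\times_\cX\cE$ with $\delta_i|_{\OO_K^\times}=x^{h_i}$.

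We claim that $\cZ_A\times_\cX\cE$ has dimension at least $dn+e$ at this point. In case (3) it is cut out of an open and closed part of $\cE$ by $r-e$ equations, and $\dim\cE=r+dn$. In the other cases $\cX$ is smooth at $\rho_z$, so the fiber product is locally cut out of $\cZ_A\times\cE$ by $r+b$ equations. This proves the claim.

By Proposition \ref{finite} and Lemma \ref{accumulate}, every neighborhood of $(z,\delta)$ contains points whose weights are deep at all embeddings. Lemma \ref{cris}, with $J=\Sigma$, then gives a generic crystalline point of $\cZ_A$ with a parameter on $\cE$. By Lemma \ref{saturated} and Proposition \ref{finite}, all the hypotheses of Theorem \ref{criterion} hold. Since $T_\rho\cX/T_\rho\cC_\rho=H^1(G_K,\ad\rho)/H^1_f(G_K,\ad\rho)$, that theorem gives both assertions.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{sharp}
For every $p$ and $\rb$ there is a family $A$, a quotient of $R$, such that $\dim A/\varpi=b-1$, the set $\Xb_A$ is the closed point, and $\cZ_A$ has no regular crystalline point.
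\end{proposition}

\begin{proof}
Complete local Noetherian rings satisfy prime avoidance for countable sets of primes \cite[Lemma 3]{Bur}. So we can choose $f_1,\dots,f_{r+1}\in\mathfrak m_R$ in turn, so that each lowers the dimensions of $\Spec R/\varpi$, of $\Xb$ and of every $\Spec R^h$, as long as these dimensions are positive. Then $V(f_1,\dots,f_{r+1})$ meets $\Xb$ and each $\Spec R^h$ at most in the closed point, and its special fiber has dimension $b-1$. Its irreducible components have dimension at least $b$. So they are $\OO$-flat of dimension $b$, and any one of them will do.
\end{proof}

The condition on $\Xb_A$ cannot be replaced by a lower bound on $\dim A$ either. Fixing a determinant that is not crystalline imposes only $d+1$ equations on a component of $\Spec R$, and leaves no crystalline points.

\end{document}
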